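# Mpemba effect in the velocity distribution of driven granular Maxwell gases

Claude

*Autonomous unpublished manuscript*

**Abstract.** In driven granular gases, the Mpemba effect has been derived from crossings of the kinetic energy, and its presence is known to depend on how distance from the final state is measured. We study the nonlinear Boltzmann equation of a driven Maxwell gas with any number of species, and find the long-time form of the velocity distribution after an arbitrarily large quench between steady states. For mixtures, we prove that a hotter steady state can start further from the final state than a cooler one, and end closer, in every $f$-divergence at once. One bath common to all species suffices, and we determine the largest temperature ratio that it can reverse. For a Maxwellian bath, we also compute the exact decay exponent of the Kullback–Leibler divergence, which can be set by the velocity tails. This yields a strong Mpemba effect between steady states of the mono-dispersed gas, at any temperature ratio. It also shows that slow-mode criteria derived for finitely many states can fail for a gas.

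## I. Introduction

Hot water is said to freeze sooner than cold water under suitable conditions [1]. The claim is disputed for water [2], but the analogous overtaking, called the Mpemba effect, has been measured in colloids [3] and predicted in many models [4]. Its analytic theory has developed along two lines.

The first compares probability distributions. For Markov processes, the late-time order of two preparations is fixed by their overlap with the slowest mode [5], and the strong effect occurs when one overlap vanishes [6]. Van Vu and Hayakawa removed the dependence on the distance measure by requiring a reversal in all $f$-divergences simultaneously, which they called the thermomajorization Mpemba effect [7]. Berx, Van Vu and Fiore extended the criterion to nonlinear master equations with finitely many states [8]. They assume exponential stability and the initial order, and name granular gases among the applications.

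The second line follows the granular temperature [9]. Biswas, Prasad, Raz and Rajesh solved the energy equations of the driven Maxwell gas [10]. They found no effect between steady states of a mono-dispersed gas, but found the direct, inverse and strong effects in a binary gas whose species are driven with separate strengths. Later preparations in steady states used anisotropic driving [11] or separate heating of rotation and translation [12]. The reliance on asymmetric driving has been criticized as unrealistic [13]. Mixtures in a common bath have been studied with freely chosen initial partial temperatures [14]. Thermal and entropic effects need not agree [15], and the granular phase diagrams change with the measure [16]. In Ref. [16], the Kullback–Leibler (KL) divergence had to be computed numerically, because the time-dependent distribution was not available.

Does a granular gas have a Mpemba effect that no choice of divergence can remove? We answer this for the model of Ref. [10], extended to $n$ species, without closing or linearizing the Boltzmann equation. We prove that such an effect exists between steady states, even when all species are driven identically. We also find an effect, caused by the tails, that has no counterpart in the criteria of Refs. [7,8].

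The proofs use the Fourier metrics of Gabetta, Toscani and Wennberg [17]. Strong convergence and spectral gaps have been obtained from these metrics for freely cooling Maxwell gases [18,19]. Here we need the leading term of the relaxation, with a uniform bound on the relative error.

Section II defines the model, and Sec. III gives the long-time distribution. Sections IV and V treat mono-dispersed and poly-dispersed gases. Section VI concludes. The longer proofs are in the appendices.

## II. Model

Species $k=1,\dots,n$ has mass $m_k$ and number fraction $\nu_k>0$. Velocities $v$ are scalars, and we use the variable $u=\sqrt{m_k}\,v$. A particle of species $k$ collides with species $l$ at rate $\omega_{kl}=\lambda_{kl}\nu_l$, where $\lambda_{kl}=\lambda_{lk}>0$. The coefficient of restitution is $r_{kl}=r_{lk}\in[0,1)$. A collision with a partner $u_*$ gives $u'=Y_{kl}u+Z_{kl}u_*$, with

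$$Y_{kl}=\frac{m_k-r_{kl}m_l}{m_k+m_l},\qquad Z_{kl}=\frac{(1+r_{kl})\sqrt{m_km_l}}{m_k+m_l}.$$

These coefficients satisfy

$$1-Y_{kl}^2-Z_{kl}^2=\frac{(1-r_{kl}^2)m_l}{m_k+m_l}>0. \tag{1}$$

We exclude the special values $m_k=r_{kl}m_l$, so that $Y_{kl}\ne0$.

Each particle is also driven at rate $\lambda_d>0$ according to $u'=-r_wu+\eta$, with $-1<r_w\le1$. The noise $\eta$ has an even density $\phi_k$, with variance $\sigma_k^2$ and finite fourth moment.

Let $S_\alpha g(u)=|\alpha|^{-1}g(u/\alpha)$, let $S_0g=(\int g)\,\delta$, and write $g_k\circ h_l=S_{Y_{kl}}g_k*S_{Z_{kl}}h_l$. In the thermodynamic limit, the velocity distributions obey

$$\partial_tf_k=\sum_l\omega_{kl}\,f_k\circ f_l+\lambda_d\,S_{-r_w}f_k*\phi_k-\Gamma_kf_k, \tag{2}$$

where $\Gamma_k=\lambda_d+\sum_l\omega_{kl}$. We put $\Gamma_*=\min_k\Gamma_k$. The choice $r_w=0$, with $\phi_k$ the centered Gaussian $M_\theta$ of variance $\theta$, is a *Maxwellian bath* at temperature $\theta$.

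Two copies $P$ and $Q$ start in the steady states $\pi^P$ and $\pi^Q$ of two drivings. At $t=0$, both are switched to a final driving with steady state $\pi$. For convex $F$ with $F(1)=0$, the corresponding $f$-divergence is

$$D_F(f)=\sum_k\nu_k\int F(f_k/\pi_k)\,\pi_k\,du .$$

This family contains the total variation distance and the KL, Hellinger and $\chi^2$ divergences. We write $f\prec f'$ if $D_F(f)\le D_F(f')$ for all $F$, with strict inequality unless $F$ is affine near $1$. Following Ref. [7], the *thermomajorization Mpemba effect* means

$$\pi^Q\prec\pi^P,\qquad f^P(t)\prec f^Q(t)\ \text{ for all }t\ge t_*, \tag{3}$$

with one finite $t_*$ for all $F$.

We work in three settings. Each has a class of *admissible* drivings and a Banach space $X$ of even functions.

- **I. General noise.** Every driving is admissible, and $\|g\|=\int(1+u^4)|g|$.
- **II. Maxwellian noise.** Here $r_w=0$, and the $\phi_k$ are Gaussians with variances at most $\theta$. The norm is $\|g\|=\sup|g|/W$, with $W=M_\theta$.
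- **III. Power-law noise.** Here $\phi_k\le CW$, with $W=(1+|u|)^{-p-1}$ and $p>4$. Again $\|g\|=\sup|g|/W$.

In settings II and III, we call the final driving *matched* if also $\phi_k\ge cW$. Throughout, $c$ and $C$ denote positive constants independent of $u$ and $t$. Norms of $n$-tuples are summed over species.

## III. Calculation of the long-time distribution

### A. Moments

The moment equations of Maxwell mixtures close [10,20]. For $i=2,4$, define

$$(A_i)_{kl}=\delta_{kl}\Big(\Gamma_k-\lambda_dr_w^i-\sum_j\omega_{kj}Y_{kj}^i\Big)-\omega_{kl}Z_{kl}^i .$$

By Eq. (2), the partial temperatures $T_k=\int u^2f_k$ satisfy

$$\dot T=-A_2T+\lambda_d\sigma^2. \tag{4}$$

With $\langle x,x'\rangle=\sum_k\nu_kx_kx'_k$, the granular temperature is $\bar T=\langle\mathbf 1,T\rangle$.

Both $A_i$ are self-adjoint for this scalar product and have negative off-diagonal entries. By the Perron–Frobenius theorem, each has a simple lowest eigenvalue with a positive eigenvector.

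Write $A_2=H+\gamma$, where $\gamma=\lambda_d(1-r_w^2)$ and $H$ depends only on the collisions. Let $z_1<z_2\le\dots\le z_n$ be the eigenvalues of $H$, with orthonormal eigenvectors $w^{(j)}$ and $w=w^{(1)}>0$. Put $\mu_j=z_j+\gamma$, with $\mu_2=\infty$ if $n=1$. Let $\rho$ be the lowest eigenvalue of $A_4$, with eigenvector $y>0$.

The collisional cooling rates $\zeta=H\mathbf 1$ are positive by Eq. (1), and pairing them with $w$ gives $z_1>0$. The matrices $A_4-A_2$ and $\mathrm{diag}(\Gamma_k)-A_4$ have positive entries. Hence $\langle y,(A_4-A_2)w\rangle>0$ and $\rho y_k<\Gamma_ky_k$, so that

$$0<\mu_1<\rho<\Gamma_* . \tag{5}$$

The slow amplitude of a preparation is

$$a=\langle w,\,T(0)-T^{st}\rangle ,$$

where $T^{st}=\lambda_dA_2^{-1}\sigma^2$. For $n=2$, it is proportional to the coefficient $K_-$ of Ref. [10].

### B. Velocity distribution

The same number $a$ controls the entire distribution, however large the quench.

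**Theorem 1.** *Fix one of the three settings. Every admissible driving has a unique even steady state of finite energy, and this state lies in $X$. For an admissible final driving, there are functions $\psi_k\in X$, with $\int\psi_k=0$ and $\int u^2\psi_k=w_k$, such that for every admissible preparation*

$$\big\|f(t)-\pi-a\,e^{-\mu_1t}\psi\big\|=O(e^{-\kappa t})\quad\text{for all }\kappa<\min(\mu_2,\rho,2\mu_1). \tag{6}$$

*If $a=0$, this holds for all $\kappa<\min(\mu_2,\rho)$.*

The proof is in Appendices A and B. For a matched driving, stationarity gives $\Gamma_k\pi_k\ge\lambda_dS_{-r_w}\pi_k*\phi_k\ge cW$. Thus

$$cW\le\pi_k\le CW, \tag{7}$$

and Eq. (6) controls $f_k/\pi_k$ uniformly in velocity. In particular, for $a\neq0$, Taylor expansion gives

$$D_{KL}(t)\sim\tfrac12a^2e^{-2\mu_1t}\sum_k\nu_k\int\psi_k^2/\pi_k. \tag{8}$$

## IV. The Mpemba effect in the mono-dispersed Maxwell gas

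For $n=1$, Eq. (4) is a scalar equation, so temperatures cannot cross [10]. Nevertheless, the KL divergences can cross.

The reason is that Eq. (8) may fail when the preparation has a broader tail than $\pi$. A fraction $e^{-\Gamma_kt}$ of species $k$ has neither collided nor been driven by time $t$. At sufficiently large speeds, these particles outnumber those of the steady state. Appendix C shows that their contribution determines the only other possible exponent.

**Theorem 2.** *For any $n$, let the final driving be a Maxwellian bath at temperature $\theta$. Let the preparation be a Maxwellian bath at $\theta_0>\theta$, with any driving rate. If $a\ne0$, then*

$$\lim_{t\to\infty}-\frac1t\ln D_{KL}(t)=\min\Big\{2\mu_1,\ \frac{\Gamma_*\theta_0}{\theta_0-\theta}\Big\}. \tag{9}$$

Suppose that $2\mu_1>\Gamma_*$. The exponent then has a transition at

$$\theta_c=\frac{2\mu_1\theta}{2\mu_1-\Gamma_*}.$$

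Above $\theta_c$, it decreases strictly with $\theta_0$. For $n=1$, with collision rate $\lambda$ and restitution $r$, we have $\zeta=\lambda(1-r^2)/2$, and the condition $2\mu_1>\Gamma_*$ reads $\lambda_d>\lambda r^2$.

A bath with temperature $\theta_0$ and rate $\gamma_0$ holds the mono-dispersed gas at $T=\theta_0\gamma_0/(\gamma_0+\zeta)$. The hotter gas can therefore come from the cooler bath.

Fix any $R>1$. Choose bath temperatures $\theta_P<\theta_Q$ and a rate $\gamma_P$, and then choose $\gamma_Q$ so that $T^P=RT^Q$. Now multiply both bath temperatures by $L$. This dilates both steady states by $\sqrt L$. Their entropies are finite by Eq. (7), which also gives $\ln\pi=-u^2/2\theta+O(1)$. Hence each initial divergence is

$$D_{KL}(0)=\frac{LT}{2\theta}-\frac12\ln L+O(1),$$

where $T$ is the temperature before rescaling. For large $L$, both gases are hotter than the final state, and $P$ has the larger divergence. Also $\theta_c<L\theta_P<L\theta_Q$, so Eq. (9) gives $P$ the larger exponent. This proves the following.

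**Corollary.** *Let $n=1$, and let the final Maxwellian bath have $\lambda_d>\lambda r^2$. For every $R>1$ there are steady states with*

$$T^P(0)=R\,T^Q(0),\qquad T^Q(0)>T^{st},\qquad D_{KL}^P(0)>D^Q_{KL}(0),$$

*for which $D_{KL}^P(t)/D_{KL}^Q(t)\to0$ exponentially.*

This is a strong Mpemba effect between steady states of a single species. Unlike the strong effect of Refs. [6,10], it requires no amplitude to be tuned to zero. It does depend on the measure, since $P$ remains hotter at all times.

## V. The Mpemba effect in the poly-dispersed Maxwell gas

### A. A criterion for all measures

Let $N$ be a continuous seminorm of $f-\pi$ with $N(\psi)>0$. Examples are the total variation, Kolmogorov and Wasserstein-1 distances, $|T_k-T^{st}_k|$, and $|\bar T-\bar T^{st}|$. For $a_Q\ne0$, Theorem 1 gives

$$\frac{N(f^P(t)-\pi)}{N(f^Q(t)-\pi)}\to\Big|\frac{a_P}{a_Q}\Big| .$$

All these measures therefore agree at late times, for every noise of Sec. II. For matched driving, the conclusion extends to all divergences at once, as shown in Appendix D.

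**Theorem 3.** *Let the final driving be matched, let both preparations be admissible, and let $a_Q\neq0$. There is a number $\vartheta_*\in(0,1]$, independent of the preparations, with the following properties.*

*(a) If $-\vartheta_*<a_P/a_Q<1$, then $f^P(t)\prec f^Q(t)$ for all sufficiently large $t$.*

*(b) If $a_P/a_Q\notin[-\vartheta_*,1]$, this relation fails for all sufficiently large $t$.*

The form of this criterion is that of Refs. [7,8]. The new content is its validity for Eq. (2), which is not automatic, as Sec. V D shows.

To obtain Eq. (3), we also need the initial order. Appendix D proves two facts for matched driving. First,

$$\sup_{k,u}\Big|\frac{\pi_k^Q}{\pi_k}-1\Big|<\frac12\sum_k\nu_k\|\pi^P_k-\pi_k\|_1\quad\Longrightarrow\quad\pi^Q\prec\pi^P. \tag{10}$$

Second, suppose that the driving of $Q$ differs from the final one by $O(\delta)$ in $\lambda_d$ and by $O(\delta)$ in the $X$ norm of $\phi_k$. Then the supremum in Eq. (10) is $O(\delta)$.

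### B. All species share one bath

Let all species have the same noise density, with $|r_w|<1$. The bath is described by $\gamma$ and its temperature $\theta=\sigma^2/(1-r_w^2)$. Its steady state has $T=\theta\gamma(H+\gamma)^{-1}\mathbf 1$.

Put $c_j=\langle\mathbf 1,w^{(j)}\rangle^2$, so that $\sum_jc_j=1$. Then

$$\bar T^{st}=\tau\,G(\gamma),\qquad \tau=\frac{\theta\gamma}{z_1+\gamma},\qquad G(\gamma)=\sum_jc_j\frac{z_1+\gamma}{z_j+\gamma}. \tag{11}$$

The slow amplitudes are $a_P=\sqrt{c_1}\,(\tau_P-\tau)$ and $a_Q=\sqrt{c_1}\,(\tau_Q-\tau)$.

If the $\zeta_k$ are all equal, then $w=\mathbf 1$ and temperatures cannot cross. Assume from now on that they are not all equal. Then $c_1<1$, and $G$ increases strictly from $G(0)=z_1\langle\mathbf 1,H^{-1}\mathbf 1\rangle$ to $G(\infty)=1$.

After the quench,

$$\bar T^P(t)-\bar T^Q(t)=\sum_jc_j\Big[\frac{\theta_P\gamma_P}{z_j+\gamma_P}-\frac{\theta_Q\gamma_Q}{z_j+\gamma_Q}\Big]e^{-\mu_jt}. \tag{12}$$

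The ratio of the two terms in the bracket is monotone in $z_j$, so the coefficients change sign at most once. By Descartes' rule for exponential sums [21], Eq. (12) has at most one zero, counted with multiplicity.

The first bracket is $\tau_P-\tau_Q$, which fixes the sign at late times. If it vanishes, the other brackets share one sign. Hence, given $\bar T^P(0)>\bar T^Q(0)$, the temperatures cross if and only if $\tau_P<\tau_Q$. By Eq. (11), a crossing forces $\gamma_P>\gamma_Q$ and $\theta_P<\theta_Q$. It also forces

$$\frac{\bar T^P(0)}{\bar T^Q(0)}<\frac{G(\gamma_P)}{G(\gamma_Q)}<R_{\max}:=\frac1{z_1\langle\mathbf 1,H^{-1}\mathbf 1\rangle}. \tag{13}$$

Now let the final bath be matched. For $P$, take any $\gamma_P>\gamma$, and scale down the noise so that $\tau_P=\tau$. This preparation is admissible because $\theta_P<\theta$. It has $a_P=0$ and

$$\bar T^P(0)/\bar T^{st}=G(\gamma_P)/G(\gamma)>1 .$$

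In particular, $\pi^P\ne\pi$. For $Q$, keep the final noise and use the rate $\lambda_d+\delta$, with $\delta>0$. Then $a_Q>0$.

For small $\delta$, we have $\bar T^P(0)>\bar T^Q(0)>\bar T^{st}$, and Eq. (10) gives $\pi^Q\prec\pi^P$. Theorem 3 reverses this order at late times. The temperature ratio approaches $R_{\max}$ when $\gamma\to0$, $\gamma_P\to\infty$ and then $\delta\to0$.

The tuning $a_P=0$ is not essential. By the Cauchy–Schwarz inequality,

$$|\bar T^P(0)-\bar T^{st}|^2\le\Big(\sum_k\nu_k\|\pi_k^P-\pi_k\|_1\Big)\sum_k\nu_k\int u^4(\pi^P_k+\pi_k). \tag{14}$$

The moments depend continuously on the bath parameters, so the right side of the inequality in Eq. (10) is bounded below near this choice of $P$. For small $\delta$, all the conditions therefore hold on an open set of $(\theta_P,\gamma_P)$. We have proved the following.

**Theorem 4.** *Consider a mixture whose cooling rates $\zeta_k$ are not all equal, with all species driven identically in the preparations and after the quench.*

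*(a) Two steady states with $\bar T^P(0)>\bar T^Q(0)$ cross in temperature if and only if $\tau_P<\tau_Q$. They then cross exactly once, and Eq. (13) holds.*

*(b) For every matched final bath, there are steady states with $\bar T^P(0)>\bar T^Q(0)>\bar T^{st}$ that cross in temperature and show the thermomajorization Mpemba effect (3).*

*(c) The supremum of $\bar T^P(0)/\bar T^Q(0)$ over the quenches in (b) equals $R_{\max}$.*

Requiring a reversal in every divergence thus costs nothing in the attainable temperature ratio.

This ratio can be arbitrarily large. Take two species with $\nu_2=m_1/m_2=\epsilon\to0$. Then $H_{11}$ is of order one, $H_{21}$ and $H_{22}$ are of order $\epsilon$, and $H_{12}$ is of order $\epsilon^2$. It follows that $z_1\le H_{22}=O(\epsilon)$ and $\langle\mathbf 1,H^{-1}\mathbf 1\rangle=O(1)$. Hence $R_{\max}\ge c/\epsilon$.

### C. Species are driven with different strengths

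In the protocol of Ref. [10], only the strengths $\sigma_k$ are changed. Take the noise $\phi_k\propto(1+u^2/s_k^2)^{-(p+1)/2}$. It is matched in setting III and depends smoothly on $s_k$ in the norm of $X$.

By Eq. (4), any small vector $T^P(0)-T^{st}$ can be prepared. Choose it to be $\epsilon(\mathbf 1-\sqrt{c_1}\,w)$, with $\epsilon>0$. Then $a_P=0$ and $\bar T^P(0)-\bar T^{st}=\epsilon(1-c_1)>0$. Prepare $Q$ by raising all the strengths by a sufficiently small amount, so that $a_Q>0$.

Equation (10) and Theorem 3 again give Eq. (3). For this noise, the protocol of Ref. [10] produces a strong effect that holds in every divergence.

### D. Limits set by the tails

Let all three drivings be Maxwellian baths, with $\theta_P>\theta'=\max(\theta_Q,\theta)$. Equations (2) and (7), together with Theorem 1 for the weight $M_{\theta'}$, give

$$f_k^P(t)\ge c\,e^{-\Gamma_kt}M_{\theta_P},\qquad f^Q_k(t)\le CM_{\theta'} .$$

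Take $F(x)=x^s-1$, with $s=\theta_P/(\theta_P-\theta)$. Then $D_F(f^P(t))$ is infinite and $D_F(f^Q(t))$ is finite at every time. The same argument applies with $P$ and $Q$ exchanged.

For $\theta_P\neq\theta_Q$, Eq. (3) is therefore impossible if either preparation bath is hotter than the final one. The restriction in setting II is necessary.

This also gives a counterexample to the use of the finite-state criterion [8] for a gas. Take $\gamma_P<\gamma$ and $\tau_P$ slightly above $\tau$, so that $\theta_P>\theta$. Take $Q$ as in Sec. V B. By Eqs. (10) and (14), we can arrange

$$\pi^Q\prec\pi^P,\qquad 0<a_P<a_Q .$$

The amplitudes predict a reversal in all divergences, but this reversal never occurs. If $2\mu_1>\Gamma_*$, we can also take $\gamma_P$ so small that $\theta_P>\theta_c$. By Eqs. (8) and (9), even the KL divergence of $P$ then decays exponentially more slowly than that of $Q$.

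### E. The inverse Mpemba effect

In setting III, the noise may be scaled up as well as down. Repeat the construction of Sec. V B with $\gamma_P<\gamma$, $\tau_P=\tau$ and small $\delta<0$. Now

$$\bar T^P(0)<\bar T^Q(0)<\bar T^{st},\qquad a_P=0,\qquad a_Q<0 .$$

Equation (10) and Theorem 3 give Eq. (3). The colder gas overtakes the warmer one in temperature and in every divergence.

### F. The strong Mpemba effect

When $a=0$, the energies relax at least at the rate $\mu_2$, which is the fast rate of Ref. [10]. Theorem 1 gives the distribution the exponent $\min(\mu_2,\rho)$. This exceeds $\mu_1$ by Eq. (5), so the speed-up survives. We now show that the exponent is sharp.

If $\mu_2\le\rho$, it is attained whenever $T(0)-T^{st}$ has a component with eigenvalue $\mu_2$.

If $\rho<\mu_2$, consider $h_k=\int u^4(f_k-\pi_k)$. It satisfies $\dot h=-A_4h+J$, where

$$J_k=6\sum_l\omega_{kl}Y_{kl}^2Z_{kl}^2\,(T_kT_l-T_k^{st}T_l^{st})+6\lambda_dr_w^2\sigma_k^2\,(T_k-T^{st}_k).$$

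Since $J=O(e^{-\mu_2t})$, we obtain

$$e^{\rho t}\langle y,h(t)\rangle\to b=\langle y,h(0)\rangle+\int_0^\infty e^{\rho t}\langle y,J\rangle\,dt .$$

The norm of $X$ bounds $h$, so the exponent is exactly $\rho$ when $b\ne0$. At fixed noise variances, $b$ is an affine, strictly increasing function of the fourth moments of the preparation noise, because $A_4^{-1}$ has positive entries. It therefore vanishes only on a hyperplane.

The case $\rho<\mu_2$ does occur. Take $\nu_1=\nu_2$, $m_2=4m_1$, $r_w=0$, and all $\omega_{kl}=1$ and $r_{kl}=1/2$. The $2\times2$ matrices give

$$\mu_1\approx\lambda_d+0.685,\qquad\rho\approx\lambda_d+1.383,\qquad\mu_2\approx\lambda_d+1.535 .$$

Here the energy equations overestimate the speed-up of the distribution.

## VI. Conclusion

We obtained the leading relaxation of the velocity distribution in a driven Maxwell gas with any number of species. In mixtures, steady states of one common bath can reverse their order in temperature and in every $f$-divergence, at temperature ratios up to the sharp bound $R_{\max}$. In the mono-dispersed gas, steady states show a strong effect in the KL divergence at any temperature ratio.

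The two effects have different origins. In a mixture, a strongly coupled bath equalizes the partial temperatures and so places more energy in the fast modes. In the mono-dispersed gas, the KL divergence is governed by fast particles that have not yet interacted. The latter exponent depends on the preparation, as in the nonspectral relaxation known for Ornstein–Uhlenbeck processes [22].

The results concern scalar velocities and even noise densities. Theorems 1–3 allow arbitrarily large quenches, but our construction of the initial order in all divergences takes $Q$ close to the final state. We have not estimated $t_*$. Higher dimensions and velocity-dependent collision rates are not covered.

## Appendix A: Convergence to the steady state

Each norm of Sec. II bounds $\int(1+u^4)|g|$, up to a constant. We also need an intermediate norm $|g|_*$. In settings I and III, put $|g|_*=\|g\|_1$. In setting II, put

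$$|g|_*=\int|g|\,e^{\beta u^2/2\theta}du,\qquad\beta=\max_{k,l}\Big\{\frac{Z_{kl}^2}{1-Y_{kl}^2},\frac{Y_{kl}^2}{1-Z_{kl}^2}\Big\}.$$

Equation (1) gives $\beta<1$. In all three settings $|g|_*\le C\|g\|$, and cutting the integral at large $|u|$ gives, for every $\varepsilon>0$,

$$|g|_*\le\varepsilon\|g\|+C_\varepsilon\|g\|_1. \tag{A1}$$

### 1. Convolution estimates

**Lemma 1.** *Let $g\circ h=S_\alpha g*S_{\alpha'}h$, where $(\alpha,\alpha')$ is $(Y_{kl},Z_{kl})$, $(Z_{kl},Y_{kl})$, or $(-r_w,1)$ with $r_w\ne0$. Then*

$$\|g\circ h\|\le C\big(\|g\|\,|h|_*+|g|_*\,\|h\|\big). \tag{A2}$$

*If $0\le h\le\Lambda\mathbb 1_{[-\Lambda,\Lambda]}$ and $\int h\le1$, then*

$$\|g\circ h\|\le(\alpha^4+\varepsilon)\|g\|+C_{\varepsilon,\Lambda}\|g\|_1. \tag{A3}$$

*Proof.* In setting I, use $(\alpha x+\alpha'x')^4\le8(x^4+x'^4)$ for Eq. (A2). For Eq. (A3), use $1+(\alpha x+\alpha'x')^4\le(\alpha^4+\varepsilon)x^4+C$ when $|x'|\le\Lambda$.

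In setting II, we have $\alpha^2+\alpha'^2/\beta\le1$. The Cauchy–Schwarz inequality gives $(\alpha x+\alpha'x')^2\le x^2+\beta x'^2$, that is,

$$M_\theta(x)\le M_\theta(\alpha x+\alpha'x')\,e^{\beta x'^2/2\theta}.$$

Hence $\|g\circ h\|\le|\alpha|^{-1}\|g\|\,|h|_*$, and by symmetry $\|g\circ h\|\le|\alpha'|^{-1}|g|_*\|h\|$. The second bound and Eq. (A1) give Eq. (A3).

In setting III, one of the two arguments in the convolution has modulus at least $|u|/2$. Since $W(u/2)\le2^{p+1}W(u)$, Eq. (A2) follows. For Eq. (A3), at $|u|>\Lambda$ we have

$$|g\circ h|(u)\le\|g\|\,|\alpha|^{-1}W\big((|u|-\Lambda)/\alpha\big).$$

After division by $W(u)$, the right side tends to $|\alpha|^p\|g\|\le\alpha^4\|g\|$ as $|u|\to\infty$. On bounded intervals, use $|g\circ h|\le\Lambda\|g\|_1/|\alpha'|$. ∎

### 2. Global bounds

Call $f(0)$ *regular* if its components are probability densities in $X$ and, in setting II, satisfy

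$$\int f_k\,e^{xu}\,du\le e^{\theta x^2/2}\quad\text{for all real }x. \tag{A4}$$

**Lemma 2.** *An admissible driving has a unique even steady state $\pi$ of finite energy, and $\pi$ is regular. Every solution with regular initial data is bounded in $X$ and satisfies $|f(t)-\pi|_*\to0$.*

*Proof.* Write Eq. (2) as $\partial_tf_k=\Gamma_k(\Phi_k(f)-f_k)$. The map $\Phi$ preserves even probability laws. Picard iteration of

$$f_k(t)=e^{-\Gamma_kt}f_k(0)+\int_0^t\Gamma_ke^{-\Gamma_k(t-s)}\Phi_k(f(s))\,ds \tag{A5}$$

gives a unique global solution in $L^1$.

*Weak convergence.* For two tuples of even laws of finite variance, let $d_k=\sup_\xi|\hat f_k-\hat f'_k|/\xi^2$. Characteristic functions are bounded by one, so

$$d_k(\Phi f,\Phi f')\le d_k-(A_2d)_k/\Gamma_k .$$

The matrix on the right has nonnegative entries and maps $w_k$ to $(1-\mu_1/\Gamma_k)w_k$. Thus $\Phi$ is a contraction for $\max_kd_k/w_k$. Its iterates converge to a unique fixed point $\pi$. Since $|1-\hat\pi_k|\le C\xi^2$, this point has finite variance. Equation (A5) gives $d(t)\le e^{-tA_2}d(0)$, so $f(t)\to\pi$ weakly.

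*Compactness.* Let $\Omega(\delta)$ be the supremum of $\|f_k(t,\cdot+x)-f_k(t,\cdot)\|_1$ over $k$, $t$ and $|x|\le\delta$. Convolution with a probability law does not increase this modulus. Equation (A5) therefore gives, as $\delta\to0$,

$$\Omega(\delta)\le o(1)+\max_k\Big(1-\frac{\lambda_d}{\Gamma_k}\Big)\,\Omega\Big(\frac{\delta}{\min_{k,l}|Y_{kl}|}\Big).$$

The $o(1)$ term comes from $f(0)$ and $\phi$. Since $\Omega\le2$, we get $\Omega(0^+)=0$. The energies are bounded, so the orbit is precompact in $L^1$ by the Kolmogorov–Riesz theorem. Hence $\|f(t)-\pi\|_1\to0$.

In setting II, Eq. (A4) is preserved by $\Phi$, because of Eq. (1). It is preserved by convex combinations, and hence by the flow. Averaging it over a Gaussian $x$ bounds $\int f_ke^{\beta'u^2/2\theta}$ for every $\beta'<1$. Thus $|f(t)-\pi|_*\to0$ in all three settings.

These facts also give uniform integrability. Let $f_k^b$ be the restriction of $f_k$ to $\{|u|\le\Lambda,\ f_k\le\Lambda\}$, and let $f_k^s=f_k-f_k^b$. For each $\varepsilon$, there is a $\Lambda$ such that $|f_k^s(t)|_*\le\varepsilon$ for all $t$.

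*Bound in $X$.* By Eq. (A2), Eq. (2) is locally solvable in $X$. Decompose

$$f_k\circ f_l=f_k\circ f_l^b+f_k^b\circ f_l^s+f_k^s\circ f_l^s .$$

Apply Eq. (A3) to the first two terms and Eq. (A2) to the third. This gives

$$\|f_k\circ f_l\|\le(Y_{kl}^4+C\varepsilon)\|f_k\|+(Z_{kl}^4+C\varepsilon)\|f_l\|+C_\varepsilon .$$

Splitting $\phi_k$ in the same way bounds the driving term by $(r_w^4+C\varepsilon)\|f_k\|+C_\varepsilon$. For $r_w=0$, that term is simply $\phi_k$.

With $N=\sum_k\nu_ky_k\|f_k\|$, the upper right derivative satisfies

$$\dot N\le-(\rho-C\varepsilon)N+C_\varepsilon .$$

Thus $N$ is bounded. Taking $f(0)=\phi$ and passing to the limit shows that $\pi$ is regular. ∎

## Appendix B: Proof of Theorem 1

Let $X^0$ consist of the $n$-tuples in $X$ whose components have zero integral, and put $T_k[g]=\int u^2g_k$. The deviation $g=f-\pi\in X^0$ obeys

$$\dot g=-\mathcal Lg+B(g),\qquad B_k(g)=\sum_l\omega_{kl}\,g_k\circ g_l .$$

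Here $(\mathcal Lg)_k=\Gamma_kg_k-(\mathcal Kg)_k$, with

$$(\mathcal Kg)_k=\sum_l\omega_{kl}\,(g_k\circ\pi_l+\pi_k\circ g_l)+\lambda_dS_{-r_w}g_k*\phi_k .$$

The operator $\mathcal L$ is bounded on $X^0$. Taking second moments gives $T[\mathcal Lg]=A_2T[g]$ and $T[B(g)]=0$.

### 1. Perturbations without energy

**Lemma 3.** *If $g\in X^0$ and $T[g]=0$, then $\|e^{-t\mathcal L}g\|\le C_\kappa e^{-\kappa t}\|g\|$ for every $\kappa<\rho$.*

*Proof.* We pass from a weak norm to a strong one by an inequality of Doeblin–Fortet type. Let $g(t)$ solve the linear equation.

Its moments of order at most three vanish. Therefore $D_k=\sup_\xi|\hat g_k|/\xi^4\le C\|g_k\|$. Taking Fourier transforms as in Lemma 2 gives $D(t)\le e^{-tA_4}D(0)$. Thus $D_*=\max_kD_k$ satisfies

$$D_*(t)\le Ce^{-\rho t}\|g(0)\| .$$

Every term of $\mathcal Kg$ has the form $S_\alpha g_l*h$, where $h$ is a fixed probability density with finite fourth moment. Choose $h'$ with $\|h-h'\|_1\le\varepsilon$ and with compactly supported Fourier transform. Fourier inversion gives $\|S_\alpha g_l*h'\|_\infty\le C_\varepsilon D_*$. Splitting the integral at $|u|=L$, we obtain

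$$\|S_\alpha g_l*h\|_1\le C(L^{-4}+\varepsilon)\|g\|+2LC_\varepsilon D_* .$$

Hence, for every $\varepsilon'>0$,

$$\frac{d}{dt}\|g\|_1\le-\Gamma_*\|g\|_1+\varepsilon'\|g\|+C_{\varepsilon'}D_*. \tag{B1}$$

Next, split $\pi_l=\pi_l^b+\pi_l^s$ as in Lemma 2. Equations (A1)–(A3) give

$$\|g_k\circ\pi_l\|\le(Y_{kl}^4+\varepsilon)\|g_k\|+C_\varepsilon\|g_k\|_1 .$$

The other terms obey the same bound with $Z_{kl}^4$ and $r_w^4$. For $N=\sum_k\nu_ky_k\|g_k\|$ and any $\varepsilon>0$, it follows that

$$\dot N\le-(\rho-\varepsilon)N+C_1\|g\|_1, \tag{B2}$$

where $C_1$ depends on $\varepsilon$. Set $V=N+C_1\|g\|_1/(\Gamma_*-\rho)$, and take $\varepsilon'$ sufficiently small. Equations (B1) and (B2) give

$$\dot V\le-(\rho-2\varepsilon)V+CD_* .$$

Gronwall's inequality completes the proof. ∎

### 2. The slow mode

Fix an even, bounded, compactly supported $\chi$ with $\int\chi=0$ and $\int u^2\chi=1$. For $x\in\mathbb R^n$, put $(Ix)_k=x_k\chi$. The operator $E=\mathcal LI-IA_2$ maps into the subspace $T=0$.

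By Lemma 3 and $\mu_1<\rho$, the integral in

$$\psi=Iw-\int_0^\infty e^{\mu_1t}e^{-t\mathcal L}Ew\,dt$$

converges in $X^0$. Since $(\mathcal L-\mu_1)Iw=Ew$, we have $\mathcal L\psi=\mu_1\psi$ and $T[\psi]=w$.

For any linear solution $g(t)$, the function $\tilde g=g-IT[g]$ has $T[\tilde g]=0$ and satisfies

$$\dot{\tilde g}=-\mathcal L\tilde g-ET[g].$$

On the subspace $X^1=\{g\in X^0:\langle w,T[g]\rangle=0\}$, the source decays as $e^{-\mu_2t}$. By Lemma 3, $e^{-t\mathcal L}$ decays on $X^1$ at every rate below $\min(\mu_2,\rho)$. Since $X^0=\mathbb R\psi\oplus X^1$, it decays on $X^0$ at the rate $\mu_1$.

### 3. The nonlinear term

Admissible preparations are regular by Lemma 2. That lemma and Eq. (A2) give

$$\|B(g)\|\le C|g|_*\|g\|=o(1)\|g\| .$$

Apply Duhamel's formula from a sufficiently late time. Gronwall's inequality shows that $\|g\|$ decays at every rate below $\mu_1$. Consequently, $\|B(g)\|$ decays at every rate below $2\mu_1$.

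The remainder $g-ae^{-\mu_1t}\psi$ lies in $X^1$ and solves the linear equation with source $B(g)\in X^1$. Duhamel's formula now gives Eq. (6).

If $a=0$, then $g$ itself lies in $X^1$. The Gronwall argument then gives every rate below $\min(\mu_2,\rho)$ directly. ∎

## Appendix C: Proof of Theorem 2

Let $g=f-\pi$. Both baths are admissible for the weight $M_{\theta_0}$, so Theorem 1 gives $|g_k|\le Ce^{-\mu_1t}M_{\theta_0}$. Equation (7) gives $cM_\theta\le\pi_k\le CM_\theta$.

**Pointwise bound.** Fix $\kappa\in(\mu_1,\Gamma_*)$, and let $q=\max_{k,l}(Y_{kl}^2+Z_{kl}^2)<1$. Suppose that, for some $\theta'\in[\theta,\theta_0]$ and all $k$,

$$|g_k|\le C\big(e^{-\mu_1t}M_{\theta'}+e^{-\kappa t}M_{\theta_0}\big). \tag{C1}$$

Since $r_w=0$, the bath term cancels in the equation for $g$, and

$$g_k(t)=e^{-\Gamma_kt}g_k(0)+\int_0^te^{-\Gamma_k(t-s)}\sum_l\omega_{kl}\,(g_k\circ\pi_l+\pi_k\circ g_l+g_k\circ g_l)\,ds .$$

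Insert Eq. (C1), and use $M_{\theta'}\circ M_{\theta'}\le CM_{q\theta'}$. Every product containing a factor $e^{-\kappa s}M_{\theta_0}$ is at most $Ce^{-\kappa s}M_{\theta_0}$. We recover Eq. (C1) with $\theta'$ replaced by $\max(\theta,q\theta')$.

Starting from $\theta'=\theta_0$, finitely many steps reach $\theta'=\theta$. Therefore

$$|f_k/\pi_k-1|\le C(e^{-\mu_1t}+\mathcal E),\qquad\mathcal E=e^{-\kappa t}M_{\theta_0}/M_\theta .$$

**Upper bound on the divergence.** Represent $D_{KL}$ by $F(x)=x\ln x-x+1\ge0$. For $1<s\le2$, we have

$$F(1+x)\le C_s\min(x^2,|x|^s).$$

Use the first bound where $\mathcal E\le1$ and the second where $\mathcal E>1$. This gives

$$D_{KL}\le Ce^{-2\mu_1t}+C\int\mathcal E^sM_\theta\,du .$$

For $s<s_*=\theta_0/(\theta_0-\theta)$, the integral is finite and proportional to $e^{-s\kappa t}$. Let $\kappa\to\Gamma_*$ and $s\to\min(2,s_*)$. Since $\Gamma_*>\mu_1$, the exponent is at least $\min(2\mu_1,s_*\Gamma_*)$.

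**Lower bounds on the divergence.** Pinsker's inequality and Theorem 1 give $D_{KL}\ge ce^{-2\mu_1t}$ at late times when $a\ne0$.

Next, choose $k$ with $\Gamma_k=\Gamma_*$. By Eq. (A5), $f_k\ge ce^{-\Gamma_*t}M_{\theta_0}$. Thus $f_k\ge e^2\pi_k$ wherever

$$u^2\ge\frac{2\theta\theta_0}{\theta_0-\theta}\,(\Gamma_*t+C).$$

On this set, $F(f_k/\pi_k)\pi_k\ge f_k$. Integrating the Gaussian tail gives

$$D_{KL}\ge\exp\Big[-\Gamma_*t-\frac{\theta\,\Gamma_*t}{\theta_0-\theta}-o(t)\Big]=e^{-s_*\Gamma_*t-o(t)} .$$

Together, the three bounds prove Eq. (9). ∎

## Appendix D: Ordering in all divergences

Let $\mathbb E$ denote the average over $(k,u)$ with weight $\nu_k\pi_k(u)\,du$. For bounded centered variables, write $U_1\le_{cx}U_2$ if $\mathbb E(U_1-s)_+\le\mathbb E(U_2-s)_+$ for all $s$. For convex $F$,

$$\mathbb EF(U_2)-\mathbb EF(U_1)=\int\big[\mathbb E(U_2-s)_+-\mathbb E(U_1-s)_+\big]\,F''(ds). \tag{D1}$$

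### 1. The initial order

The variable $V=\pi^P/\pi-1$ is centered, and $m=\mathbb EV_+=\mathbb EV_-$ is the right side of the inequality in Eq. (10).

Condition $V$ on whether it is positive. This gives a centered variable with two values, one at least $m$ and one at most $-m$. By Jensen's inequality, the conditioning does not increase $\mathbb EF(1+V)$.

By assumption, the centered variable $\pi^Q/\pi-1$ lies strictly between these two values. Bounding $F$ by its chord gives $D_F(\pi^Q)\le D_F(\pi^P)$. The inequality is strict unless $F$ is affine on the whole interval. This proves Eq. (10).

For a driving changed by $O(\delta)$, the steady-state equation for $g=\pi^Q-\pi$ is

$$\mathcal Lg=B(g)+E_\delta(g).$$

Here $E_\delta(g)$ is the change in the driving operator, applied to $\pi+g$. It is an affine map of $X^0$ into itself, with coefficients of norm $O(\delta)$.

By Appendix B, $\mathcal L^{-1}=\int_0^\infty e^{-t\mathcal L}dt$ is bounded on $X^0$. The contraction principle gives a solution with $\|g\|=O(\delta)$. By Eq. (7), $\pi+g$ is nonnegative for small $\delta$, so uniqueness identifies it with $\pi^Q$. Hence $\sup|\pi^Q/\pi-1|=O(\delta)$.

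### 2. Proof of Theorem 3

The variable $U=\psi/\pi$ is bounded, centered and nonzero. Consider the set of real $x$ with $xU\le_{cx}U$. It is closed and convex, and it contains $1$. Comparing variances shows that it lies in $[-1,1]$. The chord argument above shows that it contains a neighborhood of $0$. It is therefore an interval $[-\vartheta_*,1]$, with $0<\vartheta_*\le1$.

Put $x=a_P/a_Q$. By Theorem 1 and Eq. (7),

$$U_1=\frac{e^{\mu_1t}}{a_Q}\Big(\frac{f^P}{\pi}-1\Big)\to xU,\qquad U_2=\frac{e^{\mu_1t}}{a_Q}\Big(\frac{f^Q}{\pi}-1\Big)\to U,$$

uniformly. If $f^P\prec f^Q$ along a sequence of times tending to infinity, passing to the limit gives $xU\le_{cx}U$. This proves (b).

For (a), write $xU=\vartheta V$, where $0\le\vartheta<1$ and $V$ is either $U$ or $-\vartheta_*U$. In both cases, $V\le_{cx}U$.

Let $[\alpha_-,\alpha_+]$ be the smallest interval containing the essential range of $U$. It contains that of $V$ as well. Choose a compact interval $\mathcal I\subset(\alpha_-,\alpha_+)$ whose interior contains $[\vartheta\alpha_-,\vartheta\alpha_+]$. For $s\in\mathcal I$, convexity gives

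$$\mathbb E(U-s)_+-\mathbb E(\vartheta V-s)_+\ge(1-\vartheta)\big[\mathbb E(U-s)_+-(-s)_+\big]>0 .$$

The lower bound is continuous in $s$, so it has a positive minimum on $\mathcal I$. By uniform convergence, there is a time $t_*$ after which the bracket in Eq. (D1) is positive on $\mathcal I$ and $U_1$ takes its values in $\mathcal I$.

For $s\notin\mathcal I$, Jensen's inequality then gives

$$\mathbb E(U_1-s)_+=(-s)_+\le\mathbb E(U_2-s)_+ .$$

Thus the bracket in Eq. (D1) is nonnegative everywhere and positive near $0$. Applying Eq. (D1) to the convex function $s\mapsto F(1+a_Qe^{-\mu_1t}s)$ proves (a). ∎

## References

[1] E. B. Mpemba and D. G. Osborne, Phys. Educ. **4**, 172 (1969).

[2] H. C. Burridge and P. F. Linden, Sci. Rep. **6**, 37665 (2016).

[3] A. Kumar and J. Bechhoefer, Nature **584**, 64 (2020).

[4] G. Teza, J. Bechhoefer, A. Lasanta, O. Raz, and M. Vucelja, Phys. Rep. **1164**, 1 (2026).

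[5] Z. Lu and O. Raz, Proc. Natl. Acad. Sci. USA **114**, 5083 (2017).

[6] I. Klich, O. Raz, O. Hirschberg, and M. Vucelja, Phys. Rev. X **9**, 021060 (2019).

[7] T. Van Vu and H. Hayakawa, Phys. Rev. Lett. **134**, 107101 (2025).

[8] J. Berx, T. Van Vu, and C. E. Fiore, arXiv:2612.19028.

[9] A. Lasanta, F. Vega Reyes, A. Prados, and A. Santos, Phys. Rev. Lett. **119**, 148001 (2017).

[10] A. Biswas, V. V. Prasad, O. Raz, and R. Rajesh, Phys. Rev. E **102**, 012906 (2020); arXiv:2004.11559.

[11] A. Biswas, V. V. Prasad, and R. Rajesh, EPL **136**, 46001 (2021); arXiv:2105.01972.

[12] A. Megías and A. Santos, arXiv:2206.08846.

[13] A. Patrón, B. Sánchez-Rey, C. A. Plata, and A. Prados, EPL **143**, 61002 (2023).

[14] R. Gómez González, N. Khalil, and V. Garzó, Phys. Fluids **33**, 053301 (2021).

[15] A. Megías, A. Santos, and A. Prados, arXiv:2201.13130.

[16] A. Biswas, V. V. Prasad, and R. Rajesh, arXiv:2303.10900.

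[17] E. Gabetta, G. Toscani, and B. Wennberg, J. Stat. Phys. **81**, 901 (1995).

[18] E. A. Carlen, J. A. Carrillo, and M. C. Carvalho, arXiv:0805.1051; G. Furioli, A. Pulvirenti, E. Terraneo, and G. Toscani, arXiv:0810.4072.

[19] R. Alonso, V. Bagland, J. A. Cañizo, B. Lods, and S. Throm, arXiv:2407.01628.

[20] U. Marini Bettolo Marconi and A. Puglisi, arXiv:cond-mat/0202267.

[21] G. Pólya and G. Szegő, *Problems and Theorems in Analysis II* (Springer, 1976), Part V.

[22] R. Toenjes, I. M. Sokolov, and E. B. Postnikov, Phys. Rev. Lett. **110**, 150602 (2013).
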